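\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\cH{{\mathcal H}}
\def\cP{{\mathcal P}}
\def\cE{{\mathcal E}}
\def\cJ{{\mathcal J}}
\def\bu{{\mathbf u}}
\def\bv{{\mathbf v}}
\def\bw{{\mathbf w}}
\def\pa{\partial}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\numberwithin{equation}{section}

\title[GWP for the Zakharov system on compact manifolds]{Global well-posedness for the Zakharov system on compact manifolds of dimension three and four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Cauchy problem for the Zakharov system on a compact Riemannian manifold. In dimension three, with or without boundary, we prove that a strong solution whose energy norm stays bounded is global and grows at most polynomially. This gives global strong solutions under the usual smallness condition that makes the energy coercive. To our knowledge this was open even on the flat torus and on the ball.

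On closed three-manifolds we also prove that finite energy weak solutions are unique, and we deduce global well-posedness in the energy space under the same condition. On closed four-manifolds, where the system is energy-critical, we obtain global strong solutions for data that are small in the energy norm.

The proofs combine a priori estimates of Koch-Tzvetkov type with a modified energy.
\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the Zakharov system
\begin{equation}\label{Z}
\begin{cases}
i\pa_tu+\Delta u=nu\\
\pa_t^2n-\Delta n=\Delta|u|^2
\end{cases}\qquad t\in\R,\ x\in M,
\end{equation}
where $u$ is complex valued, $n$ is real valued, and $M$ is a smooth, compact, connected Riemannian manifold of dimension $d$. We write $\bu=(u,n,\pa_tn)$ and prescribe $\bu(0)=\bu_0=(u_0,n_0,n_1)$. We treat three settings:
\begin{itemize}
\item[(A)] $d=3$ and $M$ is closed;
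\item[(B)] $d=3$, $M$ has a smooth boundary, and $u=n=0$ on $\pa M$;
\item[(C)] $d=4$ and $M$ is closed.
\end{itemize}
On a closed manifold the mean of $n$ has the form $a_0+a_1t$, and it can be removed by multiplying $u$ by $e^{i(a_0t+a_1t^2/2)}$. In (A) and (C) we therefore assume throughout that $n$ and $\pa_tn$ have mean zero.

System \eqref{Z} was introduced in \cite{Za} as a model of Langmuir turbulence in a plasma. There $u$ is the envelope of the electric field and $n$ is the fluctuation of the ion density. Let $L=-\Delta$, with Dirichlet conditions in case (B). The flow formally preserves the mass $\|u\|_{L^2}^2$ and the energy
\[
\cE=\int_M|\nabla u|^2+n|u|^2+\frac12n^2+\frac12|L^{-1/2}\pa_tn|^2\,dx .
\]
The interaction is focusing, so $\cE$ is coercive only under a smallness condition.

On Euclidean space the Cauchy problem is well understood. Local smooth solutions and small global weak solutions go back to \cite{SS}; see also \cite{OTs}. Global smooth solutions of small mass in the plane were found in \cite{AA}. On $\R^3$, global regularity at small energy is due to Bourgain and Colliander \cite{BC}, who solved the problem locally in the energy space; see also \cite{GTV}, and \cite{MN} for unconditional uniqueness. The energy-critical problem on $\R^4$ was solved in \cite{BGHN} for small data and in \cite{CHN} below the ground state.

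Less is known on compact manifolds, where there is no local smoothing. The energy space was reached on $\T$ by Bourgain \cite{Bo} and on $\T^2$ by Kishimoto \cite{Ki}. Global strong solutions on planar domains were constructed by Ozawa and Tomioka \cite{OTo}. On $\T^d$ with $d\ge3$, the local theories of \cite{Ki} and of Kinoshita, Nakamura and Sanwal \cite{KNS} require $n_0$ to have positive Sobolev regularity, which the energy does not control. Small global weak solutions still exist by compactness. We are not aware of any compact manifold of dimension three or four on which they were known to be unique, or on which regular data of small energy were known to give global regular solutions.

We approach this question through the scheme that Antonelli, Marcati and Scandone \cite{AMS} used for the non-linear Maxwell-Schr\"odinger system, which builds on \cite{NW,OV,PTV}. The scheme needs no local theory in the energy space. First, Strichartz estimates on time intervals of length $N^{-1}$ at frequency $N$, as in \cite{KTz,BGT}, give space-time bounds that are linear in the high norm. These bounds are then inserted into the derivative of a modified energy built from time derivatives of the solution.

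Our modified energy $\cE_2$ is the second variation of $\cE$ in the direction $\pa_t\bu$. It satisfies
\[
\frac{d}{dt}\cE_2=3\int_M\pa_tn\,|\pa_tu|^2\,dx .
\]
The energy bounds $\pa_tn$ in $H^{-1}$, and $\cE_2$ bounds $\pa_tu$ in $H^1$. We can therefore afford to lose half a derivative in the $L^2_tL^4_x$ estimate for each factor $\pa_tu$, and the short-time estimates lose no more than that.

Two further devices are needed. The potential $n$ is merely in $L^2$, so its high-low interactions have to be removed by a normal form, in the spirit of \cite{GN}. Moreover, the part of $n$ at frequencies below $N$ changes only by a bounded amount in time $N^{-1}$. This lets us use the norm $L^4_xL^2_t$, which is governed by spectral cluster bounds as in \cite{MSS}, and gives an additional gain when $d=3$.

Let $\cH^s$, $s\in\R$, be the space with norm $\|(1+L)^{s/2}f\|_{L^2}$. It equals $H^s(M)$ if $M$ is closed. Set
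\[
Z^0=\cH^1\times L^2\times\cH^{-1},\qquad Z^1=\cH^3\times\cH^1\times L^2 ,
\]
with the above convention on means. Thus $Z^0$ is the energy space.

\begin{theorem}\label{th:3d}
Assume {\rm(A)} or {\rm(B)}. Every $\bu_0\in Z^1$ gives rise to a unique maximal solution $\bu\in C([0,T_{max});Z^1)$, which depends continuously on $\bu_0$. If $\sup_{t<T_{max}}\|u(t)\|_{\cH^1}<\infty$, then $T_{max}=\infty$ and
\[
\|\bu(t)\|_{Z^1}\le C(1+t)^{p},
\]
where $p$ is an absolute constant and $C$ depends on the solution. There is $c=c(M)>0$ such that this happens whenever
\begin{equation}\label{small}
\|u_0\|_{L^2}\|\bu_0\|_{Z^0}\le c .
\end{equation}
\end{theorem}

\begin{theorem}\label{th:energy}
Assume {\rm(A)} and let $\bu_0\in Z^0$.
\begin{itemize}
\item[(i)] For every $T>0$, there is at most one distributional solution $\bu\in L^\infty((0,T);Z^0)$ with data $\bu_0$.
\item[(ii)] If \eqref{small} holds, there is a solution $\bu\in C(\R;Z^0)$. It conserves mass and energy, and it depends continuously on $\bu_0$, locally uniformly in time.
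\end{itemize}
\end{theorem}

\begin{theorem}\label{th:4d}
Assume {\rm(C)}. There is $\varepsilon=\varepsilon(M)>0$ such that every $\bu_0\in Z^1$ with $\|\bu_0\|_{Z^0}\le\varepsilon$ gives rise to a unique solution $\bu\in C(\R;Z^1)$. It depends continuously on $\bu_0$ and satisfies $\|\bu(t)\|_{Z^1}\le Ce^{C|t|}$, with $C=C(\bu_0)$.
\end{theorem}

No smallness in $Z^1$ and no geometric condition on $M$ is assumed. On a domain in $\R^3$, condition \eqref{small} can be replaced by the ground state threshold (Remark \ref{rem:Q}). We do not prove uniqueness in the energy space in cases (B) and (C).

It is instructive to compare with the cubic Schr\"odinger equation, which is the subsonic limit of \eqref{Z}. For that equation, the bound obtained in \cite{PTV} on a general closed three-manifold is exponential. See \cite{HQ} for manifolds of nonpositive curvature.

Section 2 contains the linear and trilinear tools, and Section 3 the a priori estimates. The modified energy and the local theory are in Section 4. Theorems \ref{th:3d} and \ref{th:4d} are proved in Section 5, and Theorem \ref{th:energy} in Section 6.

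\section{Notation and preliminaries}
We write $\|\cdot\|_p$ for the norm of $L^p(M)$, $\langle a,f\rangle$ for the pairing that extends $\int_Maf$, and $\cP=i\pa_t-L$. When the time interval $I$ is understood, $L^pL^q$ means $L^p(I;L^q(M))$. All constants may depend on $M$. Note that $\cH^1\subset L^4$, since $d\le4$.

The letters $N,K,\Lambda$ denote dyadic integers $\ge1$. Fix a real $\chi\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$. Let $S_N=\chi(L/N^2)$, $P_1=S_1$, $P_N=S_N-S_{N/2}$ and $f_N=P_Nf$. A function has \emph{frequency at most $N$} if its spectrum with respect to $L$ lies in $[0,2N^2]$. It has \emph{frequency $N$} if moreover its spectrum lies in $[N^2/4,2N^2]$ when $N\ge2$.

The operators $S_N$, $P_N$ and, for $N\ge2$, $N^2L^{-1}P_N$ are uniformly bounded on every $L^p$. If $f$ has frequency at most $N$ and $1\le p\le q\le\infty$, then
\begin{equation}\label{bern}
\|f\|_q+N^{-2}\|Lf\|_q\lesssim N^{d(1/p-1/q)}\|f\|_p,\qquad\|\nabla f\|_4\lesssim N\|f\|_4 .
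\end{equation}
These are standard consequences of the Gaussian bound for the heat kernel \cite{Ou} and of the elliptic estimate $\|\nabla f\|_4^2\lesssim\|f\|_4\|(1+L)f\|_4$. By the Marcinkiewicz-Zygmund theorem, the $L^4\to L^4$ bounds extend to functions with values in a Hilbert space.

For $\gamma>0$ we set
\[
\|v\|_{B^\gamma}^2=\sum_NN^{2\gamma}\|v_N\|_4^2,\qquad B=B^{1/2}.
\]
Dyadic sums with off-diagonal decay are always estimated by Schur's test.

\begin{lemma}
Let $f$ have frequency at most $N$, and let $g$ have frequency at most $K\le N$. Then
\begin{align}
\|fg\|_{\cH^j}&\lesssim N^j\|f\|_4\|g\|_4,&&0\le j\le2,\label{p1}\\
\|fg\|_{\cH^j}&\lesssim N^jK^{d/4}\|f\|_2\|g\|_4,&&0\le j\le1,\label{p2}\\
\|f\varphi\|_{\cH^j}&\lesssim N^j\|f\|_4\|\varphi\|_{\cH^1},&&0\le j\le1.\label{p3}
\end{align}
Moreover,
\begin{equation}\label{p4}
\|av\|_{\cH^{-1/2}}\lesssim\|a\|_2\|v\|_B .
\end{equation}
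\end{lemma}

\begin{proof}
For the extreme values of $j$, \eqref{p1}--\eqref{p3} follow from the Leibniz rule and \eqref{bern}; in case (B) the products vanish on $\pa M$. The other values follow by interpolation. For \eqref{p4}, we estimate $aS_Nv$ in $L^2$ and $a(1-S_N)v$ in $L^{4/3}$. By \eqref{bern},
\[
N^{-1/2}\|P_N(av)\|_2\lesssim\|a\|_2\sum_K\min(K/N,N/K)^{1/2}K^{1/2}\|v_K\|_4 .\qedhere
\]
\end{proof}

We use three known results. There is $\rho_0\in(0,1]$ such that the following hold when $f$ and $z(t)$ have frequency $N$ and $J$ is an interval with $|J|\le\rho_0/N$.
\begin{itemize}
\item If $M$ is closed, $p=8/d$ and $s\in J$, then
\begin{equation}\label{bgt}
\|z\|_{L^p(J;L^4)}\lesssim\|z(s)\|_2+\|\cP z\|_{L^{p'}(J;L^{4/3})}.
\end{equation}
This follows from the semiclassical dispersive estimate of \cite[Section 2]{BGT} and from \cite{KT}.
\item In case (B),
\begin{equation}\label{bss}
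\|e^{-itL}f\|_{L^4(J;L^4)}\lesssim N^{1/4}\|f\|_2 .
\end{equation}
This is the case $(p,q)=(4,4)$ of the short-time estimate of Blair, Smith and Sogge \cite{BSS}, from which their theorem on compact manifolds follows by summing over intervals.
\item If $d=3$ and $\lambda\ge0$, then
\begin{equation}\label{cluster}
\|\mathbf 1_{[\lambda,\lambda+1)}(\sqrt L)\|_{L^2\to L^4}\lesssim(1+\lambda)^\sigma .
\end{equation}
In case (A) one has $\sigma=\frac14$ \cite{So}. In case (B) one has $\sigma=\frac13$, by interpolation with the $L^2\to L^5$ bound $(1+\lambda)^{2/5}$ of \cite{SmS}.
\end{itemize}

Let $0<\rho\le\rho_0$, and let $I$ be a compact interval with $|I|\ge\rho$. Divide $I$ into $\lceil|I|/\rho\rceil$ equal parts, and divide each of these into $N$ equal parts. This gives nested partitions $\cJ_N$ into intervals of length between $\rho/2N$ and $\rho/N$. Define
\[
\|z\|_{W_N}^2=\sum_{J\in\cJ_N}\|z\|^2_{L^4(M;L^2(J))}.
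\]
By Minkowski's inequality and by nesting,
\begin{equation}\label{Wprop}
\|z\|_{W_N}\le\|z\|_{L^2L^4},\qquad\|z\|_{W_N}\le(N/K)^{1/2}\|z\|_{W_K}\quad(K\le N).
\end{equation}
We set $\kappa=\frac18$ in case (A) and $\kappa=0$ otherwise. We set $\theta=\frac14$ if $d=3$ and $\theta=0$ if $d=4$. The next lemma is our version of the Koch-Tzvetkov estimate.

\begin{lemma}\label{le:KT}
Let $z(t)$ have frequency $N$ and let $G=\cP z$. With constants independent of $\rho$ and $I$,
\begin{equation}\label{kt1}
\|z\|_{L^2L^4}\lesssim\rho^{-1/2}N^{1/2-\kappa}\|z\|_{L^2L^2}+\rho^\theta N^{-2\kappa}\|G\|_{L^2L^{4/3}},
\end{equation}
and, if $d=3$,
\begin{equation}\label{kt2}
\|z\|_{W_N}\lesssim\rho^{-1/2}N^{\sigma}\|z\|_{L^2L^2}+N^{\sigma-1/2-\kappa}\|G\|_{L^2L^{4/3}}.
\end{equation}
\end{lemma}

\begin{proof}
In each $J\in\cJ_N$ choose $s$ with $\|z(s)\|_2^2\le|J|^{-1}\int_J\|z\|_2^2$. It suffices to prove
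\begin{align}
\|z\|_{L^2(J;L^4)}&\lesssim N^{-\kappa}\|z(s)\|_2+\rho^\theta N^{-2\kappa}\|G\|_{L^2(J;L^{4/3})},\label{loc1}\\
\|z\|_{L^4(M;L^2(J))}&\lesssim N^{\sigma-1/2}\big(\|z(s)\|_2+N^{-\kappa}\|G\|_{L^2(J;L^{4/3})}\big),\label{loc2}
\end{align}
and then to square and sum over $J$.

On closed manifolds, \eqref{loc1} follows from \eqref{bgt} and H\"older's inequality in time. In case (B), \eqref{bss}, its dual and the Christ-Kiselev lemma \cite{CK} show that the Duhamel operator has norm $O(N^{1/2})$ from $L^{4/3}(J\times M)$ to $L^4(J\times M)$. H\"older's inequality again gives \eqref{loc1}.

For \eqref{loc2}, consider first a free wave $e^{-itL}f$, with $s=0$. Write $f=\sum_jf^j$, where $f^j=\mathbf 1_{[j,j+1)}(\sqrt L)f$. Take a Schwartz function $\psi$ with $|\psi|\ge1$ on $[-1,1]$ and with compactly supported Fourier transform. For fixed $x$, the time frequencies of $\psi(Nt)e^{-itL}f^j(x)$ lie within $O(N)$ of $-j^2$, and $j+1\sim N$. These functions are therefore almost orthogonal in $L^2_t$. By Minkowski's inequality and \eqref{cluster},
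\[
\|e^{-itL}f\|^2_{L^4(M;L^2(J))}\lesssim\sum_j\|\psi(Nt)e^{-itL}f^j\|^2_{L^2(\R;L^4)}\lesssim N^{2\sigma-1}\|f\|_2^2 .
\]

For the Duhamel term we repeat the argument of \cite{CK}, say for $t>s$. Let $(p,c_N)=(\frac83,1)$ in case (A) and $(p,c_N)=(4,N^{1/4})$ in case (B). Bisect the interval $k$ times, so that all $2^k$ pieces carry the same share of $\|G\|^{p'}_{L^{p'}L^{4/3}}$. The Duhamel term is a sum over $k\ge1$ and over the $2^{k-1}$ pairs of sibling intervals $J'<J''$. Each summand is a free wave restricted to $J''$, with data $\int_{J'}e^{it'L}G(t')\,dt'$. By the duals of \eqref{bgt} and \eqref{bss}, these data have $L^2$ norm at most
\[
C2^{-k/p'}c_N\|G\|_{L^{p'}(J;L^{4/3})}\lesssim2^{-k/p'}N^{-\kappa}\|G\|_{L^2(J;L^{4/3})}.
\]
For functions with disjoint time supports, the $L^4_xL^2_t$ norm of the sum is at most the $\ell^2$ sum of the norms. Since $\sum_k2^{k/2-k/p'}<\infty$, we obtain \eqref{loc2}.
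\end{proof}

The norms $W_N$ can replace $L^2L^4$ in a trilinear form whose coefficient varies slowly in time.

\begin{lemma}
If $f(t)$ and $g(t)$ have frequency at most $N$ and $0\le j\le1$, then
\begin{equation}\label{slow}
\Big|\int_I\langle a,f\bar g\rangle dt\Big|\lesssim N^j\big(\|a\|_{L^\infty\cH^{-j}}+\|\pa_ta\|_{L^\infty\cH^{-j-1}}\big)\|f\|_{W_N}\|g\|_{W_N}.
\end{equation}
\end{lemma}

\begin{proof}
On $J=[t_0,t_1]\in\cJ_N$ set $\Phi(t)=\int_t^{t_1}f\bar g\,dt'$. The proof of \eqref{p1}, with the Cauchy-Schwarz inequality in time, gives
\[
\|\Phi(t)\|_{\cH^k}\lesssim N^k\|f\|_{L^4(M;L^2(J))}\|g\|_{L^4(M;L^2(J))},\qquad0\le k\le2 .
\]
We have $\int_J\langle a,f\bar g\rangle=\langle a(t_0),\Phi(t_0)\rangle+\int_J\langle\pa_ta,\Phi\rangle$ and $|J|\le N^{-1}$. Use $k=j$ and $k=j+1$, and sum over $J$.
\end{proof}

Finally, suppose that $f(t)$ has frequency $N\ge2$, and let $h=L^{-1}f$. Then $f=i\pa_th-L^{-1}\cP f$, and an integration by parts in time gives
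\begin{equation}\label{ibp}
\begin{split}
\int_I\langle a,f\bar g\rangle={}&i\langle a,h\bar g\rangle\Big|_{\pa I}-i\int_I\langle\pa_ta,h\bar g\rangle+\int_I\langle a,h\overline{Lg}\rangle\\
&+\int_I\langle a,h\overline{\cP g}\rangle-\int_I\langle a,(L^{-1}\cP f)\bar g\rangle .
\end{split}
\end{equation}

\section{A priori estimates}
This section deals with the linear Schr\"odinger equation with a potential of finite wave energy. We write
\[
[a]=\|a\|_2+\|\pa_ta\|_{\cH^{-1}},
\]
which is a function of time. Let $[a]\in L^\infty(I)$, $v\in L^\infty\cH^1$ and $\pa_tv\in L^\infty\cH^{-1}$. We define
\[
r_1(a,v)=0,\qquad r_N(a,v)=L^{-1}P_N(aS_Nv)\quad(N\ge2),
\]
and $G_N(a,v)=P_N(av)+\cP r_N(a,v)$. The correction $r_N$ removes the part of $P_N(av)$ that does not decay fast enough in $N$.

\begin{lemma}
Let $\gamma\in\{\frac14,\frac12\}$. For almost every time, with $\ell^2$ norms taken in $N$,
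\begin{align}
\big\|N^\gamma\|G_N\|_{4/3}\big\|_{\ell^2}&\lesssim[a]\big(\|v\|_{B^\gamma}+\|\cP v\|_{\cH^{-1/2}}\big),\label{nf1}\\
\big\|N\|r_N\|_2\big\|_{\ell^2}&\lesssim[a]\|v\|_{\cH^1},\label{nf2}\\
\big\|N^{3/4}\|r_N\|_4\big\|_{\ell^2}&\lesssim[a]\|v\|_{\cH^1}\qquad\text{if }d=3,\label{nf3}\\
\big\|N^{1/2}\|r_N\|_4\big\|_{\ell^2}&\lesssim[a]\|v\|_{B}\qquad\ \text{if }d=4.\label{nf4}
\end{align}
\end{lemma}

\begin{proof}
We have $\|r_N\|_2+N^{-d/4}\|r_N\|_4\lesssim N^{-2}\|a\|_2\sum_{K\le N}\|v_K\|_\infty$. The bound $\|v_K\|_\infty\lesssim K^{d/2}\|v_K\|_2$ gives \eqref{nf2} and \eqref{nf3}. The bound $\|v_K\|_\infty\lesssim K\|v_K\|_4$ gives \eqref{nf4}.

Clearly $\|G_1\|_{4/3}\lesssim\|a\|_2\|v\|_4$. For $N\ge2$,
\[
G_N=P_N\big(a(1-S_N)v\big)+L^{-1}P_N\big(i\pa_ta\,S_Nv+aS_N(Lv+\cP v)\big).
\]
By duality and \eqref{p1}, the term containing $\pa_ta$ is $O(N^{-1}[a]\|v\|_4)$ in $L^{4/3}$. H\"older's inequality and \eqref{bern} handle the other terms, and we get
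\[
\|G_N\|_{4/3}\lesssim[a]\Big(\sum_{K>N}\|v_K\|_4+\frac{\|v\|_4}{N}+\frac1{N^2}\sum_{K\le N}\big(K^2\|v_K\|_4+K\|\cP v_K\|_2\big)\Big).
\]
This implies \eqref{nf1}.
\end{proof}

We call $R>0$ \emph{admissible} if either $d=3$, or $d=4$ and $R\le R_*$. Here $R_*=R_*(M)$ is a small constant, chosen so that the absorption arguments in this section and the next one apply.

\begin{proposition}\label{pr:apriori}
Let $R$ be admissible and let $\tau>0$. There is $\rho=\rho(R,\tau)$ with the following property. Let $|I|\ge\tau$, let $[n]\le R$ on $I$, and let $a,v$ be as above. Suppose that $z\in L^\infty\cH^1\cap L^2B$ solves $\cP z=nz+av$, and set
\[
\Theta^2=\int_I\|z\|_{\cH^1}^2+[a]^2\big(\|v\|_{\cH^1}+\|v\|_B+\|\cP v\|_{\cH^{-1/2}}\big)^2dt .
\]
Then, with constants depending only on $R$ and $\tau$,
\begin{align}
\|z\|_{L^2B^{1/2+\kappa}}+\|\cP z\|_{L^2\cH^{-1/2}}&\lesssim\Theta,\label{ap1}\\
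\big\|N^{1-\sigma}\|z_N\|_{W_N}\big\|_{\ell^2}&\lesssim\Theta\qquad\text{if }d=3.\label{ap2}
\end{align}
In case {\rm(A)} with $a=0$, the hypothesis $z\in L^2B$ can be dropped.
\end{proposition}

\begin{proof}
Let $\rho\le\min(\rho_0,\tau)$. The function $\tilde z_N=z_N+r_N(n,z)+r_N(a,v)$ has frequency $N$, and $\cP\tilde z_N=G_N(n,z)+G_N(a,v)$. By \eqref{p4},
\begin{equation}\label{Pz}
\|\cP z\|_{\cH^{-1/2}}\lesssim R\|z\|_B+[a]\|v\|_B .
\end{equation}
Hence \eqref{nf1} and \eqref{nf2} give
\begin{gather*}
\big\|N\|\tilde z_N\|_{L^2L^2}\big\|_{\ell^2}\le C_R\Theta,\\
\big\|N^{1/2}\|\cP\tilde z_N\|_{L^2L^{4/3}}\big\|_{\ell^2}\le C_R\Theta+CR(1+R)\|z\|_{L^2B}.
\end{gather*}
We apply \eqref{kt1} to $\tilde z_N$, and estimate the corrections by \eqref{nf3} or \eqref{nf4}. This yields
\[
\|z\|_{L^2B^{1/2+\kappa}}\le C_{R,\rho}\Theta+C_0\rho^\theta R(1+R)\|z\|_{L^2B},
\]
where $C_0$ depends only on $M$. The last term is absorbed by taking $\rho$ small if $d=3$, and $R_*$ small if $d=4$. Together with \eqref{Pz}, this proves \eqref{ap1}. Estimate \eqref{ap2} then follows from \eqref{kt2}, \eqref{Wprop} and \eqref{nf3}, because $1-\sigma\le\frac34$.

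For the last assertion, note that $\cH^1\subset B^{1/4}$ and $\|nz\|_{\cH^{-1/2}}\lesssim\|nz\|_{3/2}\lesssim R\|z\|_{\cH^1}$ when $d=3$. By \eqref{nf1} with $\gamma=\frac14$, the sequence $N^{1/4}\|\cP\tilde z_N\|_{L^2L^{4/3}}$ is in $\ell^2$. Since $2\kappa=\frac14$, \eqref{kt1} and \eqref{nf3} show that $z\in L^2B$.
\end{proof}

\section{Local well-posedness}
As in \cite{OTs}, we measure regularity by time derivatives. For $\bu\in Z^1$, let
\[
\bw=(w,b,b')=\big(-i(Lu+nu),\ \pa_tn,\ -L(n+|u|^2)\big),\qquad X=\|\bw\|_{Z^0}.
\]
The map $\bu\mapsto\bw$ is continuous from $Z^1$ to $Z^0$ and bounded on bounded sets. Along a solution, $\bw=\pa_t\bu$. For $\bv=(v,m,m')\in Z^0$ set
\[
Q_\bu(\bv)=\int_M|\nabla v|^2+n|v|^2+2m\RE(\bar uv)+\frac12m^2+\frac12|L^{-1/2}m'|^2\,dx .
\]
The modified energy is $\cE_2=Q_\bu(\bw)$.

\begin{lemma}\label{le:equiv}
Let $\bu\in Z^1$ and $\|\bu\|_{Z^0}\le R$, with $R$ admissible. With constants depending on $R$,
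\begin{gather}
\|w\|_{\cH^{-1}}+\|b\|_{\cH^{-1}}+\|b'\|_{\cH^{-2}}\lesssim1,\label{low}\\
\|\bv\|_{Z^0}^2\lesssim Q_\bu(\bv)+C\|v\|_2^2,\label{coer}\\
1+X^2\sim1+|\cE_2|,\qquad\|\bu\|_{Z^1}\lesssim(1+X)^3 .\label{equiv}
\end{gather}
\end{lemma}

\begin{proof}
Estimate \eqref{low} follows from $\cH^1\subset L^4$. The two terms of $Q_\bu(\bv)$ that involve $\bu$ are bounded by $CR\|v\|_4(\|v\|_4+\|m\|_2)$. This gives \eqref{coer}, because $\|v\|_4\le\delta\|\nabla v\|_2+C_\delta\|v\|_2$ if $d=3$, and $R$ is small if $d=4$. Since $\|w\|_2^2\lesssim X$ by \eqref{low}, the first part of \eqref{equiv} follows.

From the definition of $\bw$, with $C$ independent of $R$,
\[
\|n\|_{\cH^1}\le C(X+R+R\|u\|_{\cH^2}),\qquad\|u\|_{\cH^2}\le C(X+R+\|nu\|_2).
\]
Now $\|nu\|_2\le CR^{3/2}\|u\|_{\cH^2}^{1/2}$ if $d=3$, and $\|nu\|_2\le CR\|n\|_{\cH^1}$ if $d=4$. In both cases $\|u\|_{\cH^2}+\|n\|_{\cH^1}\lesssim1+X$. To conclude, we use
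\[
\|u\|_{\cH^3}\lesssim1+X+\|nu\|_{\cH^1},\qquad\|nu\|_{\cH^1}\lesssim\|n\|_{\cH^1}\|u\|_{\cH^2}^{1/2}\|u\|_{\cH^3}^{1/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{le:diff}
Consider two solutions of \eqref{Z} in $W^{1,\infty}(I;Z^0)$. Let $\bv=(v,m,\pa_tm)$ be their difference and $\mathbf U=(U,V,\pa_tV)$ their average. Then
\begin{equation}\label{diff}
\frac d{dt}Q_{\mathbf U}(\bv)=\int_M\pa_tV|v|^2+2m\RE(\pa_t\bar U\,v)\,dx .
\end{equation}
Every solution in $C(I;Z^1)$ satisfies
\begin{equation}\label{dE2}
\frac d{dt}\cE_2=3\int_Mb|w|^2dx .
\end{equation}
\end{lemma}

\begin{proof}
The difference solves
\[
i\pa_tv=(L+V)v+mU,\qquad\pa_t^2m=-L\big(m+2\RE(\bar Uv)\big).
\]
In the derivative of $Q_{\mathbf U}(\bv)$, the terms containing $\pa_tv$ add up to $2\RE\int i|\pa_tv|^2=0$. The terms containing $\pa_tm$ cancel by the second equation. The remaining terms give \eqref{diff}. For \eqref{dE2}, apply \eqref{diff} to $\bu(\cdot+h)$ and $\bu$, integrate in time, divide by $h^2$ and let $h\to0$. This is legitimate since $\bu\in C^1(I;Z^0)$.
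\end{proof}

\begin{theorem}[Local well-posedness]\label{th:LWP}
Let $\bu_0\in Z^1$, with $\|\bu_0\|_{Z^0}\le R_*/2$ if $d=4$. There are $T>0$, depending only on an upper bound for $\|\bu_0\|_{Z^1}$, and a unique solution $\bu\in C([-T,T];Z^1)$. It depends continuously on $\bu_0$ and conserves mass and energy.
\end{theorem}

\begin{proof}
\emph{Uniqueness.} In the notation of Lemma \ref{le:diff}, $\frac d{dt}\|v\|_2^2=2\IM\int mU\bar v$. Hence \eqref{diff}, \eqref{coer} and Gr\"onwall's lemma give
\begin{equation}\label{lip}
\|\bv(t)\|_{Z^0}\lesssim\|\bv(0)\|_{Z^0},
\end{equation}
as long as both solutions are bounded in $W^{1,\infty}Z^0$ and have admissible $Z^0$ norm.

\emph{Existence.} Let $\Pi=\mathbf 1_{[0,k]}(L)$. Consider the finite dimensional system obtained by applying $\Pi$ to the data, to $nu$ and to $|u|^2$. Lemmas \ref{le:equiv} and \ref{le:diff} hold for this system, with $\bw=\pa_t\bu$ and with the same proofs. Thus $|\frac d{dt}\cE_2|\lesssim X^3\lesssim(1+|\cE_2|)^{3/2}$, while $\|\bu(t)-\bu(0)\|_{Z^0}\le|\int_0^tX|$. By continuity, the approximate solutions are bounded in $Z^1$ on an interval $[-T,T]$ independent of $k$. If $d=4$, we can also keep their $Z^0$ norm below $3R_*/4$. By compactness we obtain a solution in $L^\infty Z^1\cap W^{1,\infty}Z^0$, which is weakly continuous in $Z^1$.

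\emph{Continuity in time.} Suppose that $\bu^k\rightharpoonup\bu$ in $Z^1$. By Rellich's theorem, $\bw^k\rightharpoonup\bw$ in $Z^0$, $w^k\to w$ in $L^2$, and
\begin{equation}\label{split}
\cE_2(\bu^k)-\cE_2(\bu)=Q_0(\bw^k-\bw)+o(1).
\end{equation}
If $Q_0(\bw^k-\bw)\to0$, then $\bw^k\to\bw$ in $Z^0$. The definition of $\bw$ then gives first $n^k\to n$ in $\cH^1$, and next $\bu^k\to\bu$ in $Z^1$.

Relation \eqref{split} also applies to the approximate solutions at a fixed time, so our solution satisfies $\cE_2(t)\le\cE_2(0)+C|t|$. A second application of \eqref{split} shows that it is strongly continuous at $t=0$. By uniqueness, the same argument applies at any other time. Conservation of mass and energy now follows by differentiation.

\emph{Continuous dependence.} Let $\bu_0^k\to\bu_0$ in $Z^1$. The solutions are bounded in $Z^1$, and they converge in $C([-T,T];Z^0)$ by \eqref{lip}. Therefore \eqref{split} holds uniformly in $t$. At each time, $b^k\rightharpoonup b$ in $L^2$ and $(w^k-w)\bar w\to0$ in $L^2$, so that
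\[
\int_Mb^k|w^k|^2-b|w|^2=\int_Mb^k|w^k-w|^2+o(1),
\]
with a uniformly bounded error. By \eqref{dE2}, the function $\delta_k=\|\bw^k-\bw\|_{Z^0}^2$ satisfies $\delta_k(t)\lesssim o(1)+|\int_0^t\delta_k|$. Hence $\delta_k\to0$ uniformly, and $\bu^k\to\bu$ in $C([-T,T];Z^1)$.
\end{proof}

\section{Global well-posedness}
The main step is the following bound for $X$.

\begin{proposition}\label{pr:growth}
Let $\bu\in C([0,T_{max});Z^1)$ be a solution with $\|\bu(t)\|_{Z^0}\le R$ for all $t$, where $R$ is admissible. There is a constant $C$ such that, for all $t<T_{max}$,
\[
X(t)\le C(1+t)^{28}\quad\text{if }d=3,\qquad X(t)\le Ce^{Ct}\quad\text{if }d=4 .
\]
\end{proposition}

\begin{proof}
Let $\tau=\min(1,T_{max}/2)$ and $I=[0,t]$, with $\tau\le t<T_{max}$. Constants may depend on $R$, $\tau$ and $\sup_{[0,\tau]}X$, but not on $t$.

\emph{Step 1: space-time bounds.} Set $y=1+\|u\|_B^2$. Proposition \ref{pr:apriori} with $z=u$ and $a=0$ gives
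\begin{equation}\label{y}
\int_0^ty\,dt'\lesssim t .
\end{equation}
We apply the proposition again with
\[
z=h^{-1}\big(u(\cdot+h)-u\big),\qquad a=h^{-1}\big(n(\cdot+h)-n\big),\qquad v=u(\cdot+h),
\]
and let $h\to0$, using Fatou's lemma. Note that $\|\cP u\|_{\cH^{-1/2}}\lesssim\|u\|_B$ by \eqref{p4}, and that $[b]\lesssim X$. Setting
\[
\beta_N=N^{1/2}\|w_N\|_{L^2L^4}+N^{-1/2}\|\cP w_N\|_{L^2L^2},\qquad\Theta^2=\int_0^tX^2y\,dt',
\]
we obtain
\begin{equation}\label{beta}
\sum_N\beta_N^2\lesssim\Theta^2,\qquad\text{and}\qquad\|w_N\|_{W_N}\lesssim N^{-2/3}\Theta\quad\text{if }d=3 .
\end{equation}

\emph{Step 2: the derivative of $\cE_2$.} Let $\Gamma_{N,K}=\int_I\langle b,w_N\bar w_K\rangle$. By \eqref{dE2} and \eqref{equiv},
\begin{equation}\label{XG}
X(t)^2\lesssim1+\sum_{K\le N}|\Gamma_{N,K}| .
\end{equation}
For $N\ge2$ we use \eqref{ibp} with $a=b$, $f=w_N$ and $g=w_K$. We bound $b$ and $\pa_tb$ by \eqref{low} only. Since $\|w_N\|_4\lesssim N^{1/4}\|w\|_{\cH^{3/4}}\lesssim N^{1/4}X^{7/8}$, estimate \eqref{p1} bounds the boundary term by a multiple of
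\[
e_{N,K}=N^{-3/4}K^{1/4}(1+X(t))^{7/4}.
\]
We apply \eqref{p1} to the next three terms of \eqref{ibp}, and \eqref{p2} to the last one. The resulting bounds are, in order,
\begin{align*}
\|w_N\|_{L^2L^4}\|w_K\|_{L^2L^4}&\le(NK)^{-1/2}\beta_N\beta_K,\\
N^{-1}K^2\|w_N\|_{L^2L^4}\|w_K\|_{L^2L^4}&\le(K/N)^{3/2}\beta_N\beta_K,\\
N^{-1}K\|w_N\|_{L^2L^4}\|\cP w_K\|_{L^2L^2}&\le(K/N)^{3/2}\beta_N\beta_K,\\
N^{-1}K\|\cP w_N\|_{L^2L^2}\|w_K\|_{L^2L^4}&\le(K/N)^{1/2}\beta_N\beta_K .
\end{align*}
Also $|\Gamma_{1,1}|\lesssim\beta_1^2$ by \eqref{p1}. Hence, for all $K\le N$,
\begin{equation}\label{G1}
|\Gamma_{N,K}|\lesssim e_{N,K}+(K/N)^{1/2}\beta_N\beta_K .
\end{equation}
We insert this into \eqref{XG} and absorb $X(t)^{7/4}$, obtaining $X(t)^2\lesssim1+\int_0^tX^2y$. Gr\"onwall's lemma and \eqref{y} give the exponential bound.

\emph{Step 3: the gain when $d=3$.} By \eqref{slow} with $j=1$, \eqref{Wprop} and \eqref{beta},
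\[
|\Gamma_{N,K}|\lesssim N(N/K)^{1/2}\|w_N\|_{W_N}\|w_K\|_{W_K}\lesssim N^{-1/3}(N/K)^{7/6}\Theta^2 .
\]
We use this when $N/K\le N^{1/5}$, and \eqref{G1} otherwise. In both cases
\[
|\Gamma_{N,K}|\lesssim e_{N,K}+N^{-1/10}\Theta^2 .
\]
On the other hand, \eqref{p1}, \eqref{bern} and \eqref{low} give $|\Gamma_{N,K}|\lesssim tN^{9/2}$, which we use for $N\le\Lambda$. Fix $T\in[\tau,T_{max})$ and let $X_*=\sup_{[0,T]}X$. By \eqref{y}, $\Theta^2\lesssim TX_*^2$ for $t\le T$. Thus \eqref{XG} yields
\[
X_*^2\lesssim1+X_*^{7/4}+T\Lambda^5+T\Lambda^{-1/11}X_*^2 .
\]
Taking $\Lambda$ comparable to a large multiple of $(1+T)^{11}$, we conclude that $X_*^2\lesssim(1+T)^{56}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:3d}]
The energy can be written as
\begin{equation}\label{square}
\cE=\|\nabla u\|_2^2-\tfrac12\|u\|_4^4+\tfrac12\big\|n+|u|^2\big\|_2^2+\tfrac12\|L^{-1/2}\pa_tn\|_2^2 .
\end{equation}
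So a bound for $\|u\|_{\cH^1}$ gives a bound for $\|\bu\|_{Z^0}$. Proposition \ref{pr:growth} and \eqref{equiv} then give the polynomial bound, with $p=84$. By Theorem \ref{th:LWP}, $T_{max}=\infty$.

It remains to consider \eqref{small}. Let $\mu=\|u\|_2^2$ and $x=\mu\|u\|_{\cH^1}^2$. By \eqref{square} and the Gagliardo-Nirenberg inequality, $x-C_1x^{3/2}\le\mu(\cE+\mu)$. Choose $c_1>0$ with $C_1(4c_1)^{1/2}\le\frac12$. On the open set
\begin{equation}\label{U}
\mathcal U=\{\bu\in Z^0:\ \mu(\cE+\mu)<c_1,\ x<4c_1\}
\end{equation}
we have $\|u\|_{\cH^1}^2\le2(\cE+\mu)$, and in particular $x<2c_1$. By continuity and the conservation laws, a solution that starts in $\mathcal U$ stays in $\mathcal U$ and is bounded in $Z^0$. Finally, $\mu(\cE+\mu)\lesssim\mu\|\bu\|_{Z^0}^2+x^{3/2}$. Hence \eqref{small} implies $\bu_0\in\mathcal U$ if $c$ is small.
\end{proof}

\begin{remark}\label{rem:Q}
Let $M$ be a smooth bounded domain in $\R^3$, and let $\phi$ be the ground state of $-\Delta\phi+\phi=\phi^3$ on $\R^3$. The sharp inequality $\|u\|_4^4\le4\cdot3^{-3/2}\|\phi\|_2^{-2}\|u\|_2\|\nabla u\|_2^3$ holds on $H^1_0(M)$. The same argument then shows that \eqref{small} can be replaced by
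\[
\|u_0\|_2^2\,\cE<\|\phi\|_2^4,\qquad\|u_0\|_2^2\|\nabla u_0\|_2^2<3\|\phi\|_2^4 .
\]
This is the ground state threshold of the problem on $\R^3$; see \cite{GNW}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:4d}]
By \eqref{square} and the conservation laws, $\|u\|_{\cH^1}^2-C\|u\|_{\cH^1}^4\lesssim\varepsilon^2$. For small $\varepsilon$, continuity and \eqref{square} give $\|\bu(t)\|_{Z^0}\le C\varepsilon\le R_*/2$ on the whole interval of existence. The theorem follows from Proposition \ref{pr:growth}, \eqref{equiv}, Theorem \ref{th:LWP} and time reversal.
\end{proof}

\section{Well-posedness in the energy space}
We now assume (A), so that $\sigma=\frac14$ and $\kappa=\frac18$. We estimate differences in a norm weaker than the energy norm, as is done in \cite{BT} for the Maxwell-Schr\"odinger system. The value $\sigma=\frac14$ is exactly what the argument needs.

\begin{proof}[Proof of Theorem \ref{th:energy}(i)]
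Let $\bu$ and $\bu'=(u',n',\pa_tn')$ be two solutions with the same data and with $Z^0$ norms at most $R$. Both are weakly continuous in $Z^0$. It suffices to show that they agree on $[0,T]$ for some $T=T(R)\in(0,1]$. Constants below depend on $R$.

We extend both solutions to $[-1,0]$ by $n(t)=n_0$ and $u(t)=e^{-it(L+n_0)}u_0$. The Schr\"odinger equation still holds there. Moreover $\|u\|_{\cH^1}\lesssim1$, because $n_0\in L^2$ is infinitesimally form bounded. The differences $v=u-u'$ and $m=n-n'$ vanish for $t\le0$ and satisfy
\[
\cP v=F:=nv+mu',\qquad\pa_t^2m+Lm=-L\RE\big((\bar u+\bar u')v\big).
\]
Set
\[
\eta(t)^2=\|v\|_2^2+\|L^{-1/4}m\|_2^2+\|L^{-3/4}\pa_tm\|_2^2,\qquad D=\sup_{[0,T]}\eta,\qquad\delta=T^{1/2}D .
\]
Fix $t\in[0,T]$ and let $I=[-1,t]$, so that $\|\eta\|_{L^2(I)}\le\delta$. Differentiating $\eta^2$, we find
\begin{equation}\label{eta}
\eta(t)^2\lesssim\sum_{a,U}\Big|\int_I\langle a,\bar Uv\rangle\Big|,\qquad a\in\{m,L^{-1/2}\pa_tm\},\quad U\in\{u,u'\}.
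\end{equation}
Here $a\in L^\infty L^2$ is real. Since $\|\bar Uv\|_{\cH^{-1/2}}\lesssim\|U\|_6\|v\|_2$, we have
\begin{equation}\label{aD}
\|a\|_{L^\infty\cH^{-1/2}}+\|\pa_ta\|_{L^\infty\cH^{-3/2}}\lesssim D .
\end{equation}

Consider a family $(z^N)$ in which $z^N(t)$ has frequency $N$. We say that it has \emph{order $s$ and size $A$} if
\begin{gather*}
\|z^N\|_{L^2L^4}\lesssim AN^{3/8-s},\qquad\|\cP z^N\|_{L^2L^2}\lesssim AN^{27/20-s},\\
\big\|N^{s-1/4}\|z^N\|_{W_N}\big\|_{\ell^2}\lesssim A .
\end{gather*}

\emph{Step 1: the family $(U_N)$ has order $1$ and size $1$.} The first and third bounds follow from Proposition \ref{pr:apriori}. For the second, say with $U=u$, we have
\[
\|P_N(nu)\|_2\lesssim\|S_Nu\|_\infty+N^{3/4}\|(1-S_N)u\|_4\lesssim N^{1/8}\|u\|_{B^{5/8}} .
\]

\emph{Step 2: a normal form for $v$.} By duality and \eqref{p3}, $\|P_N(mu')\|_{4/3}\lesssim N^{1/2}\eta$. Also $\|nv\|_1\lesssim\eta$. Hence \eqref{bern} and \eqref{kt1} give
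\begin{equation}\label{rough}
\|F_N\|_{4/3}\lesssim N^{3/4}\eta,\qquad\|F_N\|_2\lesssim N^{3/2}\eta,\qquad\|v_N\|_{L^2L^4}\lesssim N^{1/2}\delta .
\end{equation}
For each $N$ choose $\Lambda\sim N^{6/5}$ and set
\[
\zeta=L^{-1}(1-S_\Lambda)v,\qquad q^N=P_N(n\zeta),\qquad v^N=v_N-q^N .
\]
Then $\|\zeta\|_{\cH^1}\lesssim\Lambda^{-1}\eta$, and $\|\zeta\|_{L^2L^4}\lesssim\Lambda^{-3/2}\delta$ by \eqref{rough}. Consequently
\begin{equation}\label{q}
\|q^N\|_{L^2L^{4/3}}\lesssim N^{-9/5}\delta,\quad\|q^N\|_{L^2\cH^1}\lesssim N^{-1/20}\delta,\quad\|v^N\|_{L^\infty L^2}\lesssim D .
\end{equation}
Since $(1-S_\Lambda)v=i\pa_t\zeta-L^{-1}(1-S_\Lambda)F$, we have
\[
\cP v^N=Lq^N+P_N\big(nS_\Lambda v+mu'-i\pa_tn\,\zeta-nL^{-1}(1-S_\Lambda)F\big).
\]
We estimate these five terms in $L^2L^{4/3}$ by \eqref{rough} and \eqref{q}. For the fourth we use duality and \eqref{p3}, and for the fifth we pass through $L^1$. The bounds are $\delta$ times
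\[
N^{1/5},\qquad\Lambda^{1/2},\qquad N^{1/2},\qquad N\Lambda^{-1},\qquad N^{3/4}\Lambda^{-1/2}.
\]
Thus $\|\cP v^N\|_{L^2L^{4/3}}\lesssim N^{3/5}\delta$. Moreover $\sum_N\|v^N\|_{L^2L^2}^2\lesssim\delta^2$. Since $\frac35<\frac58$, Lemma \ref{le:KT} and \eqref{bern} show that $(v^N)$ has order $0$ and size $\delta$.

\emph{Step 3: the trilinear estimate.} We have $v=\sum_Nq^N+\sum_Nv^N$ in $L^2\cH^1$. The product of two $\cH^1$ functions lies in $\cH^{1/2}$. So by \eqref{aD} and \eqref{q}, the first sum contributes $O(D\delta)$ to \eqref{eta}.

Up to complex conjugation, what remains is a sum over $K\le N$ of terms $\int_I\langle a,f\bar g\rangle$, where $(f,g)$ is either $(v^N,U_K)$ or $(U_N,v^K)$. The terms with $N\le N_0$ contribute at most $C(N_0)D\delta$, by \eqref{p1}. For $N>N_0$ we apply \eqref{ibp}. The factor of order $1$ supplies a gain $K^{-1}$ or $N^{-1}$, and we keep only $K^{-1}$.

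By \eqref{p2} and \eqref{q}, the boundary term is bounded by
\[
CDN^{-3/2}K^{3/2}\|f\|_{L^\infty L^2}\|g\|_{L^\infty L^2}\lesssim D^2N^{-3/2}K^{1/2}.
\]
These terms sum to $O(N_0^{-1}D^2)$. By \eqref{p1} and \eqref{p2}, the second, fourth and fifth terms of \eqref{ibp} are bounded by multiples of
\begin{align*}
DN^{-1/2}\|f\|_{L^2L^4}\|g\|_{L^2L^4}&\lesssim D\delta\,N^{-1/8}K^{-5/8},\\
DN^{-3/2}K^{3/4}\|f\|_{L^2L^4}\|\cP g\|_{L^2L^2}&\lesssim D\delta\,N^{-9/8}K^{11/10},\\
DN^{-3/2}K^{3/4}\|\cP f\|_{L^2L^2}\|g\|_{L^2L^4}&\lesssim D\delta\,N^{-3/20}K^{1/8}.
\end{align*}
Each of these is summable over $K\le N$. For the third term, \eqref{slow} with $j=\frac12$ and \eqref{Wprop} give the bound
\[
CDN^{-3/2}K^2(N/K)^{1/2}\|f\|_{W_N}\|g\|_{W_K}\lesssim D\delta\,(K/N)^{3/4}\alpha_N\alpha_K,
\]
for a sequence $\alpha$ with $\|\alpha\|_{\ell^2}\lesssim1$. This is summable as well. Taking the supremum over $t$ in \eqref{eta}, we arrive at
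\[
D^2\le\big(CN_0^{-1}+C(N_0)T^{1/2}\big)D^2 .
\]
Choosing first $N_0$ large and then $T$ small gives $D=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:energy}(ii)]
We prove the statement for all $\bu_0$ in the set $\mathcal U$ of \eqref{U}. Approximate $\bu_0$ in $Z^0$ by data in $Z^1\cap\mathcal U$. The corresponding solutions are global and uniformly bounded in $Z^0$. The embedding $\cH^1\subset L^4$ is compact, so a subsequence converges to a weak solution $\bu\in L^\infty(\R;Z^0)$. This solution conserves the mass and satisfies $\cE(t)\le\cE(0)$ and $x(t)\le2c_1$. In particular $\bu(t)\in\mathcal U$ for all $t$.

We repeat the construction with $\bu(t)$ as data at time $t$. By (i) and time reversal, it produces the same solution. Hence $\cE(0)\le\cE(t)$, and the energy is conserved.

The term $\int n|u|^2$ is continuous along weakly convergent sequences in $Z^0$. Therefore weak convergence in $Z^0$, together with convergence of the energy, implies strong convergence. This shows that $\bu\in C(\R;Z^0)$. Finally, let $\bu_0^k\to\bu_0$ in $Z^0$ and $t_k\to t$. Compactness and (i) give $\bu^k(t_k)\rightharpoonup\bu(t)$, and the energies converge. So $\bu^k(t_k)\to\bu(t)$ in $Z^0$, which proves continuous dependence.
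\end{proof}

\end{document}
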